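\documentclass[12pt]{amsart}
\usepackage{geometry,amsthm,amsmath,amssymb,enumerate}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}

\title[Phase retrieval with few fractional Fourier transforms]{Phase retrieval of compactly supported signals with few fractional Fourier transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that compactly supported signals are determined by the magnitudes of finitely many fractional Fourier transforms, or equivalently by their Fresnel diffraction patterns in finitely many planes. Two sufficiently close planes determine every square-integrable function on a given interval up to a unimodular constant, and this number is optimal. Three planes with incommensurable spacings do so for all compact supports at once. Both results extend to mixed states of bounded rank. We then remove the conditions on the spacing and show that any four planes suffice. No regularity is assumed, either inside the support or at its endpoints.
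\end{abstract}

\maketitle

\section{Introduction}

A detector in optics or electron microscopy records the intensity of a wave and loses its phase. A standard remedy is to record the intensity in several planes along the beam \cite{Mis}. In the Fresnel approximation, and after rescaling, a signal $f\in L^2(\R)$ then produces the data
\begin{equation}\label{eq:data}
 M_tf(\xi)=\Bigl|\int_\R f(x)e^{itx^2}e^{-ix\xi}\,dx\Bigr|^2,\qquad \xi\in\R,
\end{equation}
with one real parameter $t$ for each plane. Up to rescaling, $M_tf$ is the squared magnitude of the fractional Fourier transform of angle $\vartheta$, where $t=\frac12\cot\vartheta$. In quantum mechanics it is a quadrature distribution, and also the position density of a free particle at time $1/(4t)$. A wave leaving an aperture has compact support, and so does a particle about to be released from a box. This leads to the questions studied here. Do finitely many values of $t$ distinguish all compactly supported signals? If so, how many are needed, and must they be chosen in a special way?

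Jaming \cite{Jam} posed the problem of finding the sets of angles that give uniqueness within a class of signals, as an extension of Pauli's problem. He showed that one or two angles suffice for certain structured classes, such as finite Hermite expansions. His theorem for signals supported in a given interval uses infinitely many angles. Without a restriction on the support, three angles never suffice \cite{CHST}, and there are arbitrarily large finite sets of angles that fail \cite{Jan,AJ}. For recent work on this unrestricted problem, see \cite{FH,LOPT}. Three measurements do suffice if the factors $e^{itx^2}$ are replaced by specially designed amplitude masks \cite{JR}. In the optics literature, two defocused images have been analyzed through Volterra equations that start at the edges of the aperture \cite{DHF}. This approach needs assumptions on the behavior of the signal at those edges. To our knowledge, no finite set of angles was known to work for all of $L^2[0,1]$.

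We show that two compactly supported functions in $L^2(\R)$ with the same data \eqref{eq:data} for all $t\in T$ agree up to a unimodular constant in each of the following cases:
\begin{enumerate}[(A)]
\item $T=\{t_0,t_1\}$, both supports lie in one interval of length $L$, and $0<|t_1-t_0|<4\pi/L^2$;
\item $T=\{t_0,t_1,t_2\}$, and $(t_2-t_0)/(t_1-t_0)$ is irrational;
\item $T$ is any set of four real numbers.
\end{enumerate}
One value of $t$ never suffices, so the minimal number for a given interval is exactly two. For mixed states of rank at most $r$, we obtain (A) with $2r$ values and (B) with $O(r\log 2r)$ explicit values.

The method comes from the work of Bodmann and Hammen \cite{BH} on frames in finite dimensions. Building on a lemma from \cite{Jam}, they continue the magnitudes of a polynomial analytically from two circles. The remaining ambiguity is a finite set of roots, and an irrational rotation forces this set to be empty. They also use the logarithmic derivative to gain access to the roots. In our problem there are infinitely many roots, and a change of $t$ does not move them by any fixed map. However, far out in the complex plane the logarithmic derivative becomes constant, and there the ambiguity is finite again. The argument has three parts.
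\begin{enumerate}
\item Equality of the data is continued to an identity between entire functions. We translate this identity to infinity along points where certain logarithmic derivatives converge.
\item In the limit, the two signals are replaced by at most two point masses. A change of $t$ rotates their phases at different speeds. An irrational or sufficiently small relative rotation prevents them from cancelling, which gives (A) and (B).
\item If the relative rotations are full turns, which we call a resonance, we pass to the derivative of the logarithmic derivative. Four planes make this quantity almost conserved along a ray, which is incompatible with its decay. This gives (C).
\end{enumerate}

Section~\ref{sec:inj} sets up the limiting procedure and proves (A) and (B), together with their versions for mixed states. Section~\ref{sec:res} proves (C), draws consequences for several variables and for noisy data, and states what remains open.

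\section{Injectivity for nonresonant planes}\label{sec:inj}

\begin{defn}
We write $f\otimes\overline g$ for the kernel $f(x)\overline{g(y)}$. A \emph{state of rank at most $r$} supported in a compact interval $I$ is a kernel $\rho=\sum_{j=1}^r f_j\otimes\overline{f_j}$ with $f_j\in L^2(I)$. We extend \eqref{eq:data} linearly to states and their differences, so that $M_t\rho=\sum_jM_tf_j$.

The space $\cL$ consists of the entire functions
$$U(z)=\int_\R u(x)e^{xz}\,dx,$$
where $u\in L^1(\R)$ has compact support. We call $U$ the \emph{transform} of $u$. If $u\ne0$, the \emph{type} of $U$ is $\tau(U)=\max\supp u$.

A sequence of entire functions $Y_n$ converges \emph{tamely} if it converges locally uniformly and $|Y_n(z)|\le C\exp(C|z|^{3/2})$ with $C$ independent of $n$ and $z$.
\end{defn}

The space $\cL$ is closed under products and derivatives, and $\tau(U')=\tau(U)$. We use the following classical fact, which combines the theorems of Paley--Wiener and Ahlfors--Heins \cite[Chapters 6 and 7]{Boa}. If $0\neq U\in\cL$, then
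\begin{equation}\label{eq:growth}
 \limsup_{R\to\infty}\frac{\log|U(Re^{i\theta})|}{R}=\tau(U)\cos\theta\qquad\text{for every }|\theta|<\pi/2,
\end{equation}
and the limit exists for almost every such $\theta$. In particular, $\tau(UV)=\tau(U)+\tau(V)$, which is Titchmarsh's convolution theorem.

Multiplication of $u$ by $e^{itx^2}$ acts on $U$ as the operator $e^{it\partial^2}=\sum_j(it)^j\partial^{2j}/j!$. The first lemma shows that tame limits are compatible with this operator and with solving for one entry of a Wronskian.

\begin{lemma}\label{lem:tame}
Let $Y_n$ and $A_n$ be entire functions.
\begin{enumerate}[\rm(i)]
\item If $Y_n\to Y$ tamely, then $e^{it\partial^2}Y_n\to e^{it\partial^2}Y$ locally uniformly in $(z,t)\in\C^2$.
\item Suppose that $A_n(0)=1$ and $Y_n(0)=0$. If $A_n\to e^{az}$ and $A_nY_n'-A_n'Y_n\to Z$ tamely, then $Y_n\to e^{az}\int_0^zZ(w)e^{-2aw}\,dw$ tamely.
\end{enumerate}
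\end{lemma}

\begin{proof}
(i) Cauchy's estimate on a circle of radius $m^{2/3}$ gives $|Y_n^{(m)}(z)|\le C_1^{m+1}m^{m/3}$ for $z$ in a fixed compact set. Thus, on compact subsets of $\C^2$, the $j$th term of the series is bounded by $C_2^{j+1}j^{2j/3}/j!$. This bound is summable, so we may pass to the limit term by term.

(ii) On each fixed disk, $A_n$ has no zeros for large $n$, and
$$(Y_n/A_n)'=(A_nY_n'-A_n'Y_n)/A_n^2.$$
This gives locally uniform convergence. For the growth bound, let $R\ge1$. By the minimum modulus theorem \cite[Chapter I, Theorem 11]{Lev}, an entire function $A$ with $A(0)=1$ satisfies $\log|A|\ge-C_0\log\max_{|z|=4eR}|A(z)|$ on some circle about $0$ with radius in $[R,2R]$, where $C_0$ is an absolute constant. On such a circle for $A_n$, we get $|(Y_n/A_n)'|\le\exp(C_1R^{3/2})$. Hence there is a number $c$ such that
$$|Y_n-cA_n|\le\exp(C_2R^{3/2})$$
on the circle, and therefore inside it. Evaluation at $0$ gives the same bound for $|c|$. It follows that $|Y_n|\le\exp(C_3R^{3/2})$ for $|z|\le R$, with $C_3$ independent of $n$ and $R$.
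\end{proof}

Next we find points near which a function in $\cL$ looks like a single exponential. The covering argument in the first step is of the kind used by Hayman \cite{Hay}.

\begin{lemma}\label{lem:ray}
Let $\cF\subset\cL\setminus\{0\}$ be finite. There are a ray $\Gamma$ from the origin in the sector $|\arg z|<\pi/6$ and points $\zeta_n\in\Gamma$ tending to infinity such that the following hold for each $U\in\cF$, with $a=U'/U$.
\begin{enumerate}[\rm(i)]
\item The function $U$ has finitely many zeros on $\Gamma$. If $\xi_n\in\Gamma$ tends to infinity and $a(\xi_n)\to\lambda\in\C$, then $U(\xi_n+z)/U(\xi_n)\to e^{\lambda z}$ tamely.
\item We have
$$a(\zeta_n)\to\tau(U),\qquad \zeta_na'(\zeta_n)\to0,\qquad \frac{\log|U(\zeta_n)|}{\operatorname{Re}\zeta_n}\to\tau(U).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $U\in\cF$, put $\tau=\tau(U)$, and list the zeros $z_k$ of $U$ with multiplicity.

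{\it Step 1.} We show that $S(\zeta)=\sum_k|\zeta-z_k|^{-3/2}$ tends to zero along almost every ray in the sector $|\arg z|<\pi/6$.

For $j\geq 1$, let $\nu_j$ be the number of zeros with $|\arg z_k|\le\pi/3$ and $2^{j-1}\le|z_k|\le2^{j+2}$. Since $e^{-\tau z}U(z)$ is bounded in the right half-plane, the Blaschke condition gives $\sum_j\nu_j2^{-j}<\infty$. Let $n(\zeta,\varrho)$ count the zeros within distance $\varrho$ of $\zeta$. Call a point $\zeta$ of the sector \emph{$\eps$-bad} if $n(\zeta,\varrho)>\eps\varrho$ for some $0<\varrho\le|\zeta|/4$.

By the Vitali covering lemma, the $\eps$-bad points with $2^j\le|\zeta|<2^{j+1}$ are covered by disks whose radii sum to at most $5\nu_j/\eps$. Their arguments therefore form a set of outer measure $O(\nu_j2^{-j}/\eps)$. By the Borel--Cantelli lemma, on almost every ray the set of $\eps$-bad points is bounded, for each $\eps=1,\frac12,\frac13,\dots$.

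Suppose that $\zeta$ is large and not $\eps$-bad. Then $n(\zeta,\varrho)$ vanishes for $\varrho<1/\eps$ and is at most $\eps\varrho$ for $\varrho\le|\zeta|/4$. For larger $\varrho$ it is $O(\varrho)$ by Jensen's formula. Hence
$$S(\zeta)=\frac32\int_0^\infty n(\zeta,\varrho)\varrho^{-5/2}\,d\varrho\le3\eps^{3/2}+O(|\zeta|^{-1/2}),$$
which proves the assertion.

{\it Step 2.} Every ray on which $S\to0$ satisfies (i). Indeed, Hadamard's factorization gives
$$\frac{U(\zeta+z)}{U(\zeta)}=e^{a(\zeta)z}\prod_k\Bigl(1-\frac z{z_k-\zeta}\Bigr)e^{z/(z_k-\zeta)}.$$
Since $\log|(1-w)e^w|\le C|w|^{3/2}$, the product is bounded by $\exp(CS(\zeta)|z|^{3/2})$. It equals $1$ at $z=0$. By the theorems of Montel and Liouville, it tends to $1$ tamely as $S(\zeta)\to0$.

{\it Step 3.} The subharmonic functions $v_R(z)=R^{-1}\log|U(Rz)|$, $R\geq 1$, are locally uniformly bounded above. By \eqref{eq:growth}, they tend to $\tau\operatorname{Re}z$ almost everywhere in the right half-plane. The compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hor} then gives convergence in $L^1_{\rm loc}$.

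Choose closed disks $\Delta\subset\operatorname{int}\Delta'$ in the sector. The Laplacians of $v_R$ tend weakly to zero, so only $o(R)$ of the points $z_k/R$ lie in $\Delta'$. Summing over these points, write
$$v_R(z)=\frac1R\sum\log|z-z_k/R|+h_R(z),$$
with $h_R$ harmonic in the interior of $\Delta'$. The first term tends to zero in $L^1(\Delta')$. Thus $h_R\to\tau\operatorname{Re}z$ uniformly on $\Delta$, together with all derivatives. Differentiation gives
$$a(Rz)=\tau+\frac1R\sum\frac1{z-z_k/R}+o(1),\qquad Ra'(Rz)=-\frac1R\sum\frac1{(z-z_k/R)^2}+o(1)$$
on $\Delta$. The first formula shows that $a(Rz)\to\tau$ in $L^1(\Delta)$.

For the second, we use that the set where $|\sum_{k=1}^m(z-c_k)^{-2}|>\lambda$ has area at most $Cm/\lambda$, for any points $c_k$. This is the weak type $(1,1)$ inequality for the singular integral with kernel $z^{-2}$ \cite[Chapter II]{Ste}, applied to normalized indicators of small disks about the $c_k$. Hence $Ra'(Rz)\to0$ in measure on $\Delta$.

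Now choose $R_n\to\infty$ such that $a(R_nz)$, $R_na'(R_nz)$ and $v_{R_n}(z)$ converge to these limits almost everywhere in $\Delta$, for every $U\in\cF$. Take a point $z_*$ of convergence on a ray that satisfies Step 1 for every $U\in\cF$, and put $\zeta_n=R_nz_*$.
\end{proof}

Two signals can nearly cancel at an endpoint of their supports, so we need limits of whole linear spaces of functions. These are obtained by reduction of order, for which we must know the type of a Wronskian.

\begin{lemma}\label{lem:wronski}
If $A,U\in\cL$ are linearly independent, then there is $c\in\C$ such that
$$\tau(AU'-A'U)=\tau(A)+\tau(U-cA).$$
\end{lemma}

\begin{proof}
The function $W=AU'-A'U$ is nonzero. It does not change when $U$ is replaced by $U-cA$, so $\tau(W)\le\tau(A)+\tau(U-cA)$ for every $c$.

Put $\kappa=\tau(W)-2\tau(A)$ and choose a ray on which the limit in \eqref{eq:growth} exists for $A$. At the point $Re^{i\theta}$ of this ray,
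$$|(U/A)'|=|W/A^2|\le\exp\bigl((\kappa\cos\theta+o(1))R\bigr).$$
Integrate from a fixed distant point if $\kappa\ge0$, and from infinity if $\kappa<0$. This gives a number $c$ for which $|U/A-c|$ satisfies a bound of the same form. By \eqref{eq:growth}, $\tau(U-cA)\le\tau(A)+\kappa$, which is the reverse inequality.
\end{proof}

\begin{lemma}\label{lem:space}
Let $E\subset\cL$ be a subspace of finite dimension $N$. There are a finite set $\cF_E\subset\cL\setminus\{0\}$ and a polynomial $p$ of degree $N$ with the following properties. Each root of $p$ is the type of a nonzero element of $E$. If $\zeta_n$ is given by Lemma~\ref{lem:ray} for a family containing $\cF_E$, then for large $n$ there are bases $U_{n,1},\dots,U_{n,N}$ of $E$ such that the functions $U_{n,j}(\zeta_n+z)$ converge tamely to a basis of $\ker p(\partial)$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Choose $0\ne A\in E$ and put $a=\tau(A)$. The space
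$$E_1=\{AU'-A'U:U\in E\}\subset\cL$$
has dimension $N-1$. Let $p_1$ be its polynomial, and let $B_{n,j}$ be its bases, with $B_{n,j}(\zeta_n+z)\to Z_j(z)$. Set
$$\cF_E=\cF_{E_1}\cup\{A\},\qquad p(\lambda)=(\lambda-a)p_1(\lambda+a).$$
By Lemma~\ref{lem:wronski}, the roots of $p$ are types of elements of $E$.

Put $U_{n,N}=A/A(\zeta_n)$. By Lemma~\ref{lem:ray}, its translate by $\zeta_n$ tends tamely to $Y_N=e^{az}$. For $j<N$, choose $U_{n,j}\in E$ with
$$U_{n,j}(\zeta_n)=0,\qquad U_{n,N}U_{n,j}'-U_{n,N}'U_{n,j}=B_{n,j}.$$
These $N$ functions form a basis of $E$. By Lemma~\ref{lem:tame}(ii), $U_{n,j}(\zeta_n+z)$ tends tamely to a function $Y_j$ with $e^{az}(\partial-a)Y_j=Z_j$. Consequently $Y_1,\dots,Y_N$ are linearly independent and annihilated by $p(\partial)$.
\end{proof}

The following proposition reduces any ambiguity in the data to one involving finitely many points.

\begin{prop}\label{prop:finite}
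Let $f_1,\dots,f_N\in L^2[\alpha,\beta]$ be linearly independent, $N\ge1$, and let $H=\sum_{j=1}^N\pm f_j\otimes\overline{f_j}$ with any choice of signs. Suppose that $M_tH=0$ for all $t\in T$. Then there are $s>0$ and a nonzero function
$$K(z)=\sum_lk_l(z)e^{x_lz},\qquad\sum_l(1+\deg k_l)\le N,$$
with nonzero polynomials $k_l$ and distinct $x_l\in[\alpha+s,\beta]$, such that
$$K(2ist)=0\qquad\text{for all }t\in T.$$
Each $x_l$ is the right endpoint of the support of a nonzero function in the span of $f_1,\dots,f_N$.
\end{prop}

\begin{proof}
Put
$$\Phi(z,w)=\iint H(x,y)e^{xz-yw}\,dx\,dy.$$
This is a nonzero element of $E\otimes E'$, where $E$ and $E'$ are spanned by the transforms of $f_j(x)$ and of $\overline{f_j(-x)}$, respectively. The types in $E$ lie in $[\alpha,\beta]$, and those in $E'$ lie in $[-\beta,-\alpha]$. The hypothesis says that
\begin{equation}\label{eq:diag}
 \bigl(e^{it(\partial_z^2-\partial_w^2)}\Phi\bigr)(z,z)=0,\qquad t\in T,
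\end{equation}
for $z=-i\xi$ with $\xi$ real, and hence for all $z\in\C$.

{\it Step 1.} For $0\le j,k<N$, the function $\Psi_{jk}(z)=(\partial_z^j\partial_w^k\Phi)(z,z)$ is the transform of
$$\psi_{jk}(x)=(-1)^k\int(y+x)^jy^kH(y+x,y)\,dy.$$
Apply Lemma~\ref{lem:ray} to the union of $\cF_E$, $\cF_{E'}$ and the set of nonzero $\Psi_{jk}$. Let $p$ and $q$ be the polynomials that Lemma~\ref{lem:space} assigns to $E$ and $E'$. Expand $\Phi$ in the tensor product of the $n$th bases from that lemma, and let $\gamma_n$ be the largest modulus of a coefficient. Along a subsequence,
$$\gamma_n^{-1}\Phi(\zeta_n+z,\zeta_n+w)\to\Phi_\infty(z,w),\qquad 0\ne\Phi_\infty\in\ker p(\partial_z)\otimes\ker q(\partial_w).$$
By Lemma~\ref{lem:tame}(i), applied to each factor, $\Phi_\infty$ also satisfies \eqref{eq:diag}.

{\it Step 2.} Since $p$ and $q$ have degree $N$, there are $j,k<N$ with $c=\partial_z^j\partial_w^k\Phi_\infty(0,0)\ne0$. Thus $\Psi_{jk}(\zeta_n)/\gamma_n\to c$, while all the sequences $\Psi_{j'k'}(\zeta_n)/\gamma_n$ are bounded. By the last limit in Lemma~\ref{lem:ray}(ii), the type $s$ of $\Psi_{jk}$ is the largest type among the nonzero $\Psi_{j'k'}$.

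Because $H$ is Hermitian, $\psi_{kj}(-x)=\pm\overline{\psi_{jk}(x)}$. Hence the nonzero integrable function $\psi_{jk}$ is supported in $[-s,s]$, which forces $s>0$. Lemma~\ref{lem:ray} also gives
\begin{equation}\label{eq:eigen}
 (\partial_z^j\partial_w^k\Phi_\infty)(z,z)=\lim_n\gamma_n^{-1}\Psi_{jk}(\zeta_n+z)=ce^{sz}.
\end{equation}

{\it Step 3.} The operator $D=\partial_z+\partial_w$ preserves both the finite-dimensional space $\ker p(\partial_z)\otimes\ker q(\partial_w)$ and the property \eqref{eq:diag}. Let $\mu$ be the monic polynomial of least degree with $\mu(D)\Phi_\infty=0$. By \eqref{eq:eigen}, $\mu(s)=0$. Write $\mu(\lambda)=(\lambda-s)\mu_1(\lambda)$ and put $\Phi_1=\mu_1(D)\Phi_\infty$. Then $\Phi_1\ne0$ and $D\Phi_1=s\Phi_1$, so
$$\Phi_1(z,w)=e^{sw}K(z-w),\qquad p(\partial)K=0,\qquad q(s-\partial)K=0.$$
Thus $K$ is an exponential polynomial of the stated form. Each of its exponents $x_l$ is a root of $p$, and $s-x_l$ is a root of $q$. This gives the assertions about $x_l$.

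On solutions of $D\Phi_1=s\Phi_1$, the operator $\partial_z^2-\partial_w^2$ acts as $2s\partial_z-s^2$. Therefore
$$\bigl(e^{it(\partial_z^2-\partial_w^2)}\Phi_1\bigr)(z,w)=e^{-its^2}e^{sw}K(z-w+2ist),$$
and \eqref{eq:diag} yields $K(2ist)=0$ for $t\in T$.
\end{proof}

We can now apply the rotation argument. The case $r=1$ of the next theorem consists of statements (A) and (B). The index set in part (ii) is the hyperbolic cross, which plays the same role in the multivariate Prony method \cite{Sau}.

\begin{thm}\label{thm:nonres}
Let $\rho$ and $\rho'$ be states of rank at most $r$ with $M_t\rho=M_t\rho'$ for all $t\in T$, and let $t_0\in\R$. Then $\rho=\rho'$ in each of the following cases.
\begin{enumerate}[\rm(i)]
\item Both states are supported in one interval of length $L$, and
$$T=\{t_0+j\delta:0\le j<2r\},\qquad0<\delta<4\pi/L^2.$$
\item The states have arbitrary compact supports, and
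$$T=\{t_0+j\delta_1+k\delta_2:j,k\ge0,\ (j+1)(k+1)\le2r\},$$
where $\delta_1,\delta_2>0$ and $\delta_1/\delta_2$ is irrational.
\end{enumerate}
The set in {\rm(ii)} has three elements if $r=1$, and at most $2r(1+\log 2r)$ elements in general.
\end{thm}

\begin{proof}
Suppose that $H=\rho-\rho'\ne0$. By the spectral theorem, Proposition~\ref{prop:finite} applies with $N\le2r$. Put $Q(t)=K(2is(t_0+t))$, which is a nonzero entire function of exponential type.

(i) We have $Q(j\delta)=\sum_l\tilde k_l(j)\lambda_l^j$, where $\lambda_l=e^{2isx_l\delta}$ and $\tilde k_l$ is a polynomial of the same degree as $k_l$. The numbers $\lambda_l$ are distinct, because
$$2s\delta|x_l-x_m|\le2\delta s(L-s)\le\delta L^2/2<2\pi.$$
Confluent Vandermonde matrices are invertible, so such a sequence cannot vanish for $j=0,\dots,2r-1$. This is a contradiction.

(ii) Let $S_1,S_2$ be the translations by $\delta_1,\delta_2$. The translates of $Q$ span a space of dimension at most $2r$. Hence the ideal $\{P\in\C[X,Y]:P(S_1,S_2)Q=0\}$ has codimension at most $2r$. For any monomial order, its standard monomials form a basis of the quotient and are closed under taking divisors. Each standard monomial $X^jY^k$ therefore satisfies $(j+1)(k+1)\le2r$.

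It follows that every value $Q(j\delta_1+k\delta_2)$ with $j,k\ge0$ is a linear combination of values on $T-t_0$, and so it vanishes. By irrationality these points are distinct, and at least $cR^2$ of them lie in $[0,R]$ for large $R$, with $c>0$. Jensen's formula allows only $O(R)$ zeros, a contradiction.

Finally, $|T|=\sum_{j=1}^{2r}\lfloor2r/j\rfloor\le2r(1+\log2r)$.
\end{proof}

Two planes cannot be reduced to one. Given $t$ and $f\in L^2[\alpha,\beta]$, put $u=e^{itx^2}f$ and $g(x)=e^{-itx^2}\overline{u(\alpha+\beta-x)}$. Then $g\in L^2[\alpha,\beta]$ and $M_tg=M_tf$, while $g$ is in general not a multiple of $f$.

\section{Injectivity in the presence of resonances}\label{sec:res}

If the spacings in $T$ are commensurable and the support is long, then a function $K$ as in Proposition~\ref{prop:finite} does exist. To treat this case, we measure how far the functions in $\cL$ deviate from their limiting exponentials.

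\begin{lemma}\label{lem:four}
Let $U_1,\dots,U_4\in\cL\setminus\{0\}$ have types $\tau_k$, and let $\eps_k\in\{1,-1\}$. Suppose that the four numbers $c_k=\eps_k\tau_k$ are distinct, and put $U_k(z,t)=e^{i\eps_kt\partial^2}U_k(z)$. Then the identity
\begin{equation}\label{eq:four}
 U_1(z,t)U_2(z,t)+U_3(z,t)U_4(z,t)=0\qquad\text{for all }z\in\C
\end{equation}
holds for at most three real values of $t$.
\end{lemma}

\begin{proof}
Suppose that it holds on $T=\{t_0,t_1,t_2,t_3\}$, with four distinct elements. Primes denote derivatives in $z$.

{\it Step 1.} We introduce the quantities to be followed along a ray. Put
$$a_k=U_k'/U_k,\qquad w_k=a_k',\qquad(\sigma_1,\dots,\sigma_4)=(1,1,-1,-1).$$
Here $a_k$ and $w_k$ are functions of $(z,t)$, and we omit $t$ when it is zero. Let
$$\kappa_k(z)=w_k'(z)/w_k(z),\qquad\omega(z)=\max_k|w_k(z)|.$$

If $U_k$ is the transform of $u_k$, then $U_k'-cU_k$ is the transform of $(x-c)u_k$, which has the same support as $u_k$. By Lemma~\ref{lem:wronski}, the function $W_k=U_kU_k''-(U_k')^2=U_k^2w_k$ is a nonzero element of $\cL$ of type $2\tau_k$. Apply Lemma~\ref{lem:ray} to the eight functions $U_k,W_k$. Since $\kappa_k=W_k'/W_k-2a_k$, we obtain a ray $\Gamma$ and points $\zeta_n\in\Gamma$ with
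\begin{equation}\label{eq:start}
 a_k(\zeta_n)\to\tau_k,\qquad\kappa_k(\zeta_n)\to0,\qquad|\zeta_n|\,\omega(\zeta_n)\to0.
\end{equation}

Put $\lambda_k(\kappa)=i\kappa(2c_k+\eps_k\kappa)$. The quotient of $\det(e^{t_j\lambda_k})$ by $\prod_{k<l}(\lambda_l-\lambda_k)$ is entire in $\lambda_1,\dots,\lambda_4$, and at the origin it equals $\frac1{12}\prod_{j<l}(t_l-t_j)\ne0$. Since the $c_k$ are distinct, we can fix $\delta>0$ such that
\begin{equation}\label{eq:det}
 \det\bigl(e^{t_j\lambda_k(\kappa)}\bigr)\ne0\qquad\text{for }0<|\kappa|\le\delta.
\end{equation}

Recall that a divided difference of order $m$ of a smooth function $\varphi$ is an average of $\varphi^{(m)}/m!$, with respect to a probability measure that depends only on the nodes and is supported in their convex hull. Let $\mu$ be this measure for the four nodes in $T$, and define
$$J(z)=\int\sum_{k=1}^4\sigma_k(i\eps_k)^3\bigl(w_k'''+6a_kw_k''+12a_k^2w_k'+8a_k^3w_k\bigr)(z,t)\,d\mu(t).$$
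This function is holomorphic on the open set $\Omega$ of points $z$ such that $U_k(z,t)\ne0$ for all $k$ and all $t$ in the convex hull of $T$.

We claim that there are $\eta,R_0,C>0$ with the following property. If $\zeta\in\Gamma$ satisfies
\begin{equation}\label{eq:hyp}
 |\zeta|\ge R_0,\qquad\max_k|a_k(\zeta)-\tau_k|\le\eta,\qquad\max_k|\kappa_k(\zeta)|\le\delta,
\end{equation}
then $\zeta\in\Omega$ and
\begin{equation}\label{eq:concl}
 \max_k|\kappa_k(\zeta)|<\delta,\qquad C^{-1}\omega(\zeta)\le|J(\zeta)|\le C\omega(\zeta),\qquad|J'(\zeta)|\le C\omega(\zeta)^2.
\end{equation}

Suppose that the claim is false. Taking $\eta=1/n$ and $R_0=C=n$ gives counterexamples $\xi_n\in\Gamma$ that tend to infinity and satisfy $a_k(\xi_n)\to\tau_k$. Put $\omega_n=\omega(\xi_n)$, which is positive for large $n$. Passing to a subsequence, we may assume that
$$\kappa_k(\xi_n)\to\kappa_k^*,\qquad w_k(\xi_n)/\omega_n\to b_k,\qquad|\kappa_k^*|\le\delta,\qquad\max_k|b_k|=1.$$
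Steps 2 to 4 show that the conclusion of the claim holds at $\xi_n$ for large $n$ with a fixed $C$, which is a contradiction.

{\it Step 2.} We determine the limits near $\xi_n$. Fix $k$. By Lemma~\ref{lem:ray}(i),
$$A_n(z):=\frac{U_k(\xi_n+z)}{U_k(\xi_n)}\to e^{\tau_kz},\qquad\frac{W_k(\xi_n+z)}{W_k(\xi_n)}\to e^{(2\tau_k+\kappa_k^*)z}$$
tamely. The function $Y_n=(A_n'-a_k(\xi_n)A_n)/w_k(\xi_n)$ vanishes at $0$ and satisfies
$$A_nY_n'-A_n'Y_n=W_k(\xi_n+z)/W_k(\xi_n).$$
By Lemma~\ref{lem:tame}(ii), $Y_n$ tends tamely to $e^{\tau_kz}(e^{\kappa_k^*z}-1)/\kappa_k^*$, read as $ze^{\tau_kz}$ if $\kappa_k^*=0$. Moreover,
$$a_k(\xi_n+z,t)=a_k(\xi_n)+w_k(\xi_n)\,\frac{e^{i\eps_kt\partial^2}Y_n(z)}{e^{i\eps_kt\partial^2}A_n(z)}.$$
Apply Lemma~\ref{lem:tame}(i) and differentiate in $z$. Locally uniformly in $(z,t)\in\C^2$, we obtain
\begin{equation}\label{eq:limits}
 \frac{U_k(\xi_n+z,t)}{U_k(\xi_n)}\to e^{\tau_kz+i\eps_k\tau_k^2t},\qquad\frac{w_k(\xi_n+z,t)}{\omega_n}\to b_ke^{\kappa_k^*z+\lambda_k(\kappa_k^*)t}.
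\end{equation}
In particular, $\xi_n\in\Omega$ for large $n$, $a_k(\xi_n+z,t)\to\tau_k$, and $\omega_n\to0$. By Cauchy's estimates, $w_k(\xi_n+z,t)$ and each of its derivatives are $O(\omega_n)$ on compact sets.

{\it Step 3.} We express \eqref{eq:four} in terms of logarithms. Fix a polydisk about the origin that contains $\{0\}\times T$. For large $n$, define on it
$$G_n(z,t)=\sum_k\sigma_k\log\frac{U_k(\xi_n+z,t)}{U_k(\xi_n)},\qquad G_n(0,0)=0.$$
By \eqref{eq:limits}, $G_n$ converges to a linear function of $(z,t)$. By \eqref{eq:four}, $e^{G_n(z,t)}$ has the same value for all $z$ and all $t\in T$. Thus $G_n(z,t_j)$ is independent of $z$, and the differences $G_n(0,t_j)-G_n(0,t_0)$ lie in $2\pi i\Z$. These differences converge, so they eventually equal their limits. Consequently, for large $n$,
\begin{equation}\label{eq:affine}
 G_n(z,t)=\beta_n+\gamma t\qquad\text{for }t\in T,
\end{equation}
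with constants $\beta_n$ and $\gamma$.

The equation $\partial_tU_k=i\eps_kU_k''$ gives
\begin{gather*}
\partial_t\log U_k=i\eps_k(w_k+a_k^2),\qquad\partial_ta_k=i\eps_k(w_k'+2a_kw_k),\\
\partial_tw_k=i\eps_k(w_k''+2a_kw_k'+2w_k^2).
\end{gather*}
With the right-hand sides evaluated at $(\xi_n+z,t)$, it follows that
\begin{align*}
 \partial_z^2G_n&=\sum_k\sigma_kw_k,\\
 \partial_t\partial_zG_n&=\sum_k\sigma_ki\eps_k(w_k'+2a_kw_k),\\
 \partial_t^2G_n&=\sum_k\sigma_k(i\eps_k)^2(w_k''+4a_kw_k'+4a_k^2w_k+2w_k^2),\\
 \partial_t^3G_n&=\sum_k\sigma_k(i\eps_k)^3(w_k''''+6a_kw_k'''+12a_k^2w_k''+8a_k^3w_k')+O(\omega_n^2).
\end{align*}
Since $a_k'=w_k$, the last sum differs by $O(\omega_n^2)$ from the $z$-derivative of the integrand defining $J$. By \eqref{eq:affine}, the third divided difference of $G_n(0,\cdot)$ on $T$ vanishes, so $\int\partial_t^3G_n(0,t)\,d\mu(t)=0$. Therefore
\begin{equation}\label{eq:conserved}
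 J'(\xi_n)=O(\omega_n^2).
\end{equation}

{\it Step 4.} By \eqref{eq:affine}, $\partial_z^2G_n$ vanishes for $t\in T$. Dividing by $\omega_n$ and using \eqref{eq:limits}, we get
$$\sum_k\sigma_kb_ke^{\kappa_k^*z}e^{\lambda_k(\kappa_k^*)t}=0,\qquad t\in T.$$
Group the terms by the value of $\kappa_k^*$. Distinct exponentials in $z$ are linearly independent, so \eqref{eq:det} shows that $b_k=0$ whenever $\kappa_k^*\ne0$. Thus, for every $k$, the second limit in \eqref{eq:limits} is the constant $b_k$.

By \eqref{eq:affine}, the divided differences of $\partial_z^2G_n$, $\partial_zG_n$ and $G_n$ of orders $0$, $1$ and $2$, respectively, vanish at nodes in $T$. Write these as averages of the derivatives computed in Step 3, divide by $\omega_n$, and let $n\to\infty$. The result is
$$\sum_k\sigma_kb_kc_k^j=0,\qquad j=0,1,2.$$
The $c_k$ are distinct and the $b_k$ are not all zero. By the Vandermonde determinant, all four $b_k$ are nonzero and $\sum_k\sigma_kb_kc_k^3\ne0$. Hence every $\kappa_k^*$ is zero, and
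$$J(\xi_n)/\omega_n\to(2i)^3\sum_k\sigma_kb_kc_k^3\ne0.$$
Together with \eqref{eq:conserved}, this gives \eqref{eq:concl} at $\xi_n$ for large $n$, with a fixed $C$. The claim is proved.

{\it Step 5.} Increase $R_0$ so that no $U_k$ or $W_k$ vanishes at a point of $\Gamma$ of modulus at least $R_0$. Let $\zeta_*$ be the point of $\Gamma$ of modulus $R_0$, so that $\omega(\zeta_*)>0$.

By \eqref{eq:start}, the point $\zeta_n$ satisfies \eqref{eq:hyp} for large $n$. Let $\Sigma_n$ be the largest subsegment of $[\zeta_*,\zeta_n]$ that contains $\zeta_n$ and on which \eqref{eq:hyp} holds. It is closed, and \eqref{eq:concl} gives $|(1/J)'|\le C^3$ on it. On the other hand, \eqref{eq:start} gives
$$|1/J(\zeta_n)|\ge\frac1{C\omega(\zeta_n)}\ge2C^3|\zeta_n|$$
for large $n$. Thus $|J|\le2|J(\zeta_n)|$ on $\Sigma_n$, and so
\begin{equation}\label{eq:small}
 \omega\le2C^2\omega(\zeta_n)\qquad\text{on }\Sigma_n.
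\end{equation}
Integrating $a_k'=w_k$, we find that on $\Sigma_n$
$$|a_k-\tau_k|\le|a_k(\zeta_n)-\tau_k|+2C^2|\zeta_n|\,\omega(\zeta_n).$$
The right-hand side tends to zero. Hence, for large $n$, the last two inequalities in \eqref{eq:hyp} are strict throughout $\Sigma_n$, the last one by \eqref{eq:concl}. By continuity and maximality, $\Sigma_n$ reaches $\zeta_*$. Letting $n\to\infty$ in \eqref{eq:small} gives $\omega(\zeta_*)=0$, a contradiction.
\end{proof}

To deduce (C), it remains to bring the data into the form \eqref{eq:four} and to exclude one possible coincidence among the $c_k$.

\begin{thm}\label{thm:four}
Let $f,g\in L^2(\R)$ have compact support. If $M_tf=M_tg$ for four distinct real values of $t$, then $g=cf$ with $|c|=1$.
\end{thm}

\begin{proof}
Let $T$ be the set of the four values, and suppose that $H=f\otimes\overline f-g\otimes\overline g$ is nonzero.

{\it Step 1.} Apply Proposition~\ref{prop:finite}, with $N\le2$. A nonzero function $(b_0+b_1z)e^{xz}$ has at most one zero, so $K$ has two distinct exponents. Thus $N=2$, and the span $\cV$ of $f$ and $g$ has a basis $u_1,u_2$ whose supports have right endpoints $x_1>x_2$. Write
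$$H=u_1\otimes\overline{v_1}+u_2\otimes\overline{v_2},$$
where $v_1,v_2$ is also a basis of $\cV$, and put $y_j=\min\supp v_j$.

Let $U_1,U_2,U_3,U_4$ be the transforms of $u_1(x)$, $\overline{v_1(-x)}$, $u_2(x)$, $\overline{v_2(-x)}$, and let $(\eps_1,\dots,\eps_4)=(1,-1,1,-1)$. Then \eqref{eq:diag} becomes \eqref{eq:four} for $t\in T$, with
$$(c_1,c_2,c_3,c_4)=(x_1,y_1,x_2,y_2).$$
Comparison of types in \eqref{eq:four} gives $x_1-y_1=x_2-y_2=:s$. The nonzero function $v_1$ is supported in $[y_1,x_1]$, so $s>0$. Hence $x_2$ and $y_1$ both lie strictly between $y_2$ and $x_1$. If $x_2\ne y_1$, we have a contradiction to Lemma~\ref{lem:four}.

{\it Step 2.} Suppose that $x_2=y_1=:m$, so that $x_1=m+s$ and $y_2=m-s$. Then $u_2$ is supported in $[m-s,m]$ and $v_1$ in $[m,m+s]$. These two functions form a basis of $\cV$. In particular, $m-s\in\supp u_2$ and $m+s\in\supp v_1$.

Expand $H$ in this basis. Near the point $(m+s,m-s)$, only the term $v_1\otimes\overline{u_2}$ can contribute. By Step 1, $H$ vanishes where $x-y>s$, so the coefficient of this term is zero. Since $H$ is Hermitian of rank two,
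\begin{equation}\label{eq:split}
 H=b_1\,v_1\otimes\overline{v_1}+b_2\,u_2\otimes\overline{u_2},\qquad b_1,b_2\in\R\setminus\{0\}.
\end{equation}
The inverse Fourier transform of the equation $M_tH=0$ gives
$$\int H(y+h,y)e^{2ithy}\,dy=0,\qquad h\in\R,\ t\in T.$$
Here we use the representation \eqref{eq:split}, for which $H(\cdot+h,\cdot)$ depends continuously on $h$ in $L^1$. Setting $h=0$ gives $\int H(y,y)\,dy=0$. Subtracting the equations for two values of $t$, dividing by $h$ and letting $h\to0$ gives $\int yH(y,y)\,dy=0$.

The first identity shows that $b_1$ and $b_2$ have opposite signs. But then $(y-m)H(y,y)$ has a constant sign and is not zero almost everywhere, while its integral vanishes by the two identities. This contradiction proves that $H=0$.
\end{proof}

In terms of fractional Fourier transforms, the theorem applies to any four angles that are distinct and nonzero modulo $\pi$. Thus any five angles that are distinct modulo $\pi$ suffice. It also shows that a free particle on the line with compactly supported initial state is determined, among such particles, by its position densities at any four distinct nonzero times.

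In several variables, the factors $e^{it|x|^2}$ cannot give uniqueness, since they do not distinguish $(x_1+ix_2)u(|x|)$ from $(x_1-ix_2)u(|x|)$. Cylindrical lenses were proposed in \cite{NPCM} as a way to obtain unique phase recovery, using an approximation for weak lenses. The preceding theorems give an exact result.

\begin{cor}
Let $f,g\in L^2(\R^d)$ be supported in one cube of side $L$ parallel to the axes. Let $T$ contain $0$ and be as in {\rm(A)}, {\rm(B)} or {\rm(C)}. Suppose that the Fourier transforms of $e^{itx_j^2}f$ and $e^{itx_j^2}g$ have the same magnitude for all $t\in T$ and $1\le j\le d$. Then $g=cf$ with $|c|=1$. The number of diffraction patterns used is $d+1$, $2d+1$ or $3d+1$, respectively.
\end{cor}

\begin{proof}
Fix $j$ and take the Fourier transform in all the other variables. For each fixed value of those frequencies, this gives two functions of $x_j$ to which Theorem~\ref{thm:nonres} or Theorem~\ref{thm:four} applies. They are proportional, so $\hat f\,\partial_j\hat g=\hat g\,\partial_j\hat f$ on $\R^d$. If $f\ne0$, then $\hat g/\hat f$ is a unimodular constant on any ball where $\hat f$ does not vanish, and the assertion follows by analyticity. If $f=0$, then $g=0$.
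\end{proof}

The recovery is also continuous with respect to noise in the data.

\begin{cor}
Let $I$ be an interval of length $L$, let $T$ be as in {\rm(A)}, {\rm(B)} or {\rm(C)}, and let $f,g_n\in L^2(I)$. If $\|M_tg_n-M_tf\|_1\to0$ for all $t\in T$, then $\min_{|c|=1}\|g_n-cf\|_2\to0$.
\end{cor}

\begin{proof}
Fix $t\in T$. The functions $e^{itx^2}g_n$ are bounded in $L^2$ and supported in $I$, and their Fourier transforms have uniformly small tails in $L^2$. By the Kolmogorov--Riesz criterion, the sequence $g_n$ is precompact. Each limit point has the same data as $f$, so it is a unimodular multiple of $f$.
\end{proof}

An example shows that resonances do occur. Let $\delta=4\pi/L^2$, and consider the two measures with masses $(6,5,1)$ and $(3,7,2)$ at the points $-L/2$, $0$, $L/2$. Their Fourier transforms have the same magnitude, because $|(2+z)(3+z)|=|(1+2z)(3+z)|$ for $|z|=1$. At these three points, $e^{i\delta x^2}$ agrees with $e^{2\pi ix/L}$. Hence the two measures have the same data for every $t\in\delta\Z$. This explains the constant in (A) and the irrationality in (B), and it shows that Theorem~\ref{thm:four} fails for measures.

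We do not know whether two planes, or three commensurably spaced planes, can fail for square-integrable functions with long supports. The least number of planes that works for all compact supports at once is therefore either two or three.

\begin{thebibliography}{NPCM03}

\bibitem[AJ16]{AJ}
S.~Andreys and Ph.~Jaming, \emph{Zak transform and non-uniqueness in an extension of Pauli's phase retrieval problem}, Anal. Math. \textbf{42} (2016), 185--201.

\bibitem[Boa54]{Boa}
R.~P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem[BH15]{BH}
B.~G. Bodmann and N.~Hammen, \emph{Stable phase retrieval with low-redundancy frames}, Adv. Comput. Math. \textbf{41} (2015), 317--331.

\bibitem[CHST15]{CHST}
C.~Carmeli, T.~Heinosaari, J.~Schultz, and A.~Toigo, \emph{Nonuniqueness of phase retrieval for three fractional Fourier transforms}, Appl. Comput. Harmon. Anal. \textbf{39} (2015), 339--346.

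\bibitem[DHF75]{DHF}
A.~J.~J. Drenth, A.~M.~J. Huiser, and H.~A. Ferwerda, \emph{The problem of phase retrieval in light and electron microscopy of strong objects}, Optica Acta \textbf{22} (1975), 615--628.

\bibitem[FH26]{FH}
X.~Fang and S.~Hou, \emph{The Pauli problem for finitely many quadratures}, arXiv:2612.01046.

\bibitem[Hay56]{Hay}
W.~K. Hayman, \emph{Questions of regularity connected with the Phragm\'en--Lindel\"of principle}, J. Math. Pures Appl. \textbf{35} (1956), 115--126.

\bibitem[H\"or90]{Hor}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, second ed., Springer, 1990.

\bibitem[Jam14]{Jam}
Ph.~Jaming, \emph{Uniqueness results in an extension of Pauli's phase retrieval problem}, Appl. Comput. Harmon. Anal. \textbf{37} (2014), 413--441.

\bibitem[JR23]{JR}
Ph.~Jaming and M.~Rathmair, \emph{Uniqueness of phase retrieval from three measurements}, Adv. Comput. Math. \textbf{49} (2023).

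\bibitem[Jan92]{Jan}
A.~J.~E.~M. Janssen, \emph{The Zak transform and some counterexamples in time-frequency analysis}, IEEE Trans. Inform. Theory \textbf{38} (1992), 168--171.

\bibitem[Lev80]{Lev}
B.~Ya. Levin, \emph{Distribution of Zeros of Entire Functions}, revised ed., American Mathematical Society, 1980.

\bibitem[LOPT26]{LOPT}
L.~Liehr, D.~Omer, B.~Pineau, and M.~A. Taylor, \emph{Informational completeness for pure quantum states: minimality and stability}, arXiv:2612.01251.

\bibitem[Mis73]{Mis}
D.~L. Misell, \emph{A method for the solution of the phase problem in electron microscopy}, J. Phys. D \textbf{6} (1973), L6--L9.

\bibitem[NPCM03]{NPCM}
K.~A. Nugent, A.~G. Peele, H.~N. Chapman, and A.~P. Mancuso, \emph{Unique phase recovery for nonperiodic objects}, Phys. Rev. Lett. \textbf{91} (2003), 203902.

\bibitem[Sau18]{Sau}
T.~Sauer, \emph{Prony's method in several variables: symbolic solutions by universal interpolation}, J. Symbolic Comput. \textbf{84} (2018), 95--112.

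\bibitem[Ste70]{Ste}
E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
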